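\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Res}{\operatorname*{Res}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The multivariable big $q$-Jacobi function transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the spectral decomposition of the big $q$-Jacobi difference operators in $n$ variables on an unbounded lattice. The resulting transform is unitary, and its Plancherel measure is an explicit sum of continuous, partly discrete and discrete components. This holds for every $n$, every Macdonald parameter $0<t<1$ and, up to symmetry, all values of the other parameters for which the operator is real and the weight is positive. The case $n=1$ contains the big $q$-Jacobi function transform of Koelink and Stokman. The self-adjoint extension which is diagonalized is characterized by a continuity condition at the origin. The dual orthogonality relations yield orthogonality measures for the multivariable continuous dual $q^{-1}$-Hahn polynomials, together with orthogonal bases for the complement of the polynomials.
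\end{abstract}
\maketitle

\section{Introduction}

The Jacobi function transform has several $q$-analogues, which originate in harmonic analysis on the quantum group $SU_q(1,1)$. The little $q$-Jacobi function transform is due to Kakehi, Masuda and Ueno \cite{KMU} and Kakehi \cite{Ka}. Koelink and Stokman \cite{KS} worked on the lattice $-q^{\ZZ_+}\cup zq^{\ZZ}$ and found the big $q$-Jacobi function transform. Their main result \cite[Theorem 9.1]{KS} says that it is unitary when the parameters $a,b,c$ are positive with pairwise products less than one. It was followed by the Askey-Wilson function transform \cite{KS2}, and by Groenevelt's vector-valued transform \cite{Gr} on a lattice which is unbounded in both directions. These are all results in one variable, and their proofs rest on Wronskians and Green kernels.

In several variables the compact theory is well developed. It comprises the Koornwinder polynomials \cite{K1} and Stokman's multivariable big $q$-Jacobi polynomials \cite{S1}, \cite{S2}, see also Olshanski \cite{Ol}. For $q=1$ the non-compact theory is that of the hypergeometric Fourier transform, see Opdam \cite{Op} and, for the discrete spectrum in type $BC$, Honda, Oda and Shimeno \cite{HOS}. For $q<1$ there are Plancherel formulas on one-sided lattices with polynomial kernels \cite{BK}, \cite{vDE}, and there is a $c$-function expansion for basic hypergeometric functions associated with root systems \cite{S3}. We know of no Plancherel theorem for big $q$-Jacobi functions in more than one variable.

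In this paper we prove such a theorem, for any number $n$ of variables and any Macdonald parameter $0<t<1$. We construct joint eigenfunctions of the $n$ big $q$-Jacobi operators on an unbounded lattice, and show that they form the kernel of a unitary operator onto an $L^2$-space with an explicit measure. No genericity assumption is made. Up to symmetry, we allow all $(a,b,c)$ for which the second order operator is real and the weight is positive. Already for $n=1$ this range is larger than that of \cite{KS}; it is described by gap conditions of the kind used in \cite{Gr}. We also identify the self-adjoint extension of the second order operator which the transform diagonalizes. The case $t>1$ is not treated, nor are multivariable versions of \cite{KS2} and \cite{Gr}.

We obtain the transform from the expansion in Koornwinder polynomials by sending one parameter to $-\infty$ along $q^{-N}$. The parts of a partition which stay bounded give the negative lattice coordinates, and those which stay close to $N$ give the positive ones. The main difficulty is completeness, since mass could escape to parts lying in between, or far beyond $N$. A Hardy type inequality excludes the first possibility, and the difference equation in the spectral variable excludes the second.

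Limits from polynomials to transforms were used in one variable for $q$-Hankel transforms in \cite{KSw}, \cite{CKK}, and on a formal level in \cite{KS3}. The second order operator and the shape of the weight are those of \cite{S1}, \cite{S2}. The description of the Koornwinder measure by residues along strings is Stokman's \cite{S2}; we reprove it because we need parameters outside his positivity domain. Our comparison of quadratic forms follows the pattern of Mosco convergence \cite{Mo}.

Section 2 introduces the lattice, the operator $L$ and its quadratic form. Section 3 collects the facts on Koornwinder polynomials that we use, and specializes their parameters. The eigenfunctions are constructed in section 4 and the Plancherel measure in section 5. Section 6 contains the estimates at the origin and at infinity. In section 7 we prove the main result, Theorem \ref{main}, and derive the dual orthogonality relations.

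{\it Notations:} The base $0<q<1$ is fixed and $\ZZ_+=\{0,1,2,\ldots\}$. We write $(\xi)_k$ for $(\xi;q)_k$ and $\theta(\xi)=(\xi,q/\xi)_\infty$, so that $\theta(q^k\xi)=q^{-k(k-1)/2}(-\xi)^{-k}\theta(\xi)$ for $k\in\ZZ$. Several arguments, or signs $\pm$ in exponents, stand for products. The Haar probability measure on a torus $\TT^m$ is $[d\zeta]$. We write $F\asymp G$ if $F/G$ lies between two positive constants. Constants never depend on $N$, unless $N$ is explicitly fixed.

\section{The difference operator and its quadratic form}

In this section we define the lattice, the Hilbert space and the operator. Fix $n\geq1$, $t=q^\tau\in(0,1)$ and $z>0$, and put $z_i=zt^{i-1}$. For $0\le j\le n$ let $I_j$ be the set of points $x\in\RR^n$ with
\[
x_i=z_iq^{m_i}\quad(i\le j),\qquad x_i=-t^{n-i}q^{m_i}\quad(i>j),
\]
where the \emph{labels} $m_i$ are integers with $m_1\le\dots\le m_j$ and $m_{j+1}\ge\dots\ge m_n\ge0$. Let $I=\bigcup_jI_j$. For $k\in\ZZ_+$ let $I(k)$ be the set of points whose labels are all $\ge-k$. Let $X\subset\RR$ be the set of all coordinates of points of $I$. Our standing assumption on $a,b,c\in\CC$ is
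\begin{equation}\label{par}
a>0,\qquad 0<bc<1,\qquad (1+ab\xi)(1+ac\xi)>0\quad\text{for all }\xi\in X.
\end{equation}
The last condition says that either $c=\bar b\notin\RR$, or $b,c$ are real and $-1/ab$, $-1/ac$ lie in the same gap of $X$. The gap $(-\infty,-1)$ gives the domain of \cite{KS}. Since the quadratic tends to $1$ at $0$ and to $+\infty$ at $\infty$, it is bounded away from zero on $X$. For the same reason \eqref{par} survives small changes of $(a,b,c,z,t)$ which keep $a$, $b+c$ and $bc$ real.

Let $T_i$ multiply the $i$th coordinate by $q$. Put
\[
A(\xi)=\frac{(1+ab\xi)(1+ac\xi)}{bc\,\xi^2},\qquad B(\xi)=\Bigl(1+\frac1\xi\Bigr)\Bigl(1+\frac q{bc\,\xi}\Bigr),
\]
\[
A_i(x)=t^{n-1}A(x_i)\prod_{l\ne i}\frac{tx_i-x_l}{x_i-x_l},\qquad B_i(x)=B(x_i)\prod_{l\ne i}\frac{x_i-tx_l}{x_i-x_l}.
\]
Then $A_i(x)=0$ if $T_ix\notin I$, and $B_i(x)=0$ if $T_i^{-1}x\notin I$. Hence
\[
(Lf)(x)=\sum_{i=1}^n\Bigl(A_i(x)\bigl(f(T_ix)-f(x)\bigr)+B_i(x)\bigl(f(T_i^{-1}x)-f(x)\bigr)\Bigr)
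\]
is defined for all functions $f$ on $I$. To define the weight, put
\[
p(\xi)=\frac{(-ab\xi,-ac\xi)_\infty}{(-bc\xi,-q\xi)_\infty},\quad
\Pi(\xi)=(1-\xi)\frac{(q\xi/t)_\infty}{(t\xi)_\infty},\quad
\eta(\xi)=t\xi^{-2\tau}\frac{\theta(-\xi/t)}{\theta(-t\xi)}.
\]
The function $p$ is positive on $X$, and $\eta$ is positive on $(0,\infty)$. One checks that
\begin{equation}\label{eta}
\eta(q\xi)=\eta(\xi),\qquad \Pi(-\xi)=\xi^{2\tau}\eta(\xi)\Pi(-1/\xi)\qquad(\xi>0).
\end{equation}
For $x\in I_j$ set
\begin{equation}\label{weight}
\begin{split}
w(x)=\prod_{i=1}^n\frac{(1-q)|x_i|}{p(x_i)}&\prod_{i<l,\ i\le j}x_i^{2\tau}\,\Pi(x_l/x_i)\\
\times&\prod_{j<i<l}\eta(t^{n+1-i-l}/z)\,|x_l|^{2\tau}\,\Pi(x_i/x_l),
\end{split}
\end{equation}
and let $\cH=\ell^2(I,w)$. For $n=1$, $L$ and $\cH$ are the operator and the Hilbert space of \cite{KS}.

\begin{lem}\label{size}
Fix $k$. For $x\in I(k)$ we have
\[
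w(x)\asymp\prod_iq^{m_i}\prod_{i<l}t^{2\min(m_i,m_l)},\qquad A_i(x)\asymp q^{-2m_i}\quad\text{if }T_ix\in I.
\]
Moreover, $A_1$ is bounded on $\{x\in I\mid x_1\ge z\}$.
\end{lem}
\begin{proof}
We have $p\asymp1$ on bounded subsets of $X$ and $\Pi\asymp1$ on $[-1,t]$. By \eqref{eta}, $\Pi(-\xi)\asymp\max(1,\xi)^{2\tau}$ for $\xi>0$. This gives the estimate for $w$. If $T_ix\in I$, then each ratio $x_l/x_i$ $(l\neq i)$ is $\le qt$ or $\ge1/t$. Hence $(tx_i-x_l)/(x_i-x_l)\asymp1$, and the other statements follow.
\end{proof}

An \emph{edge} is a pair $\{x,T_ix\}\subset I$. We give it the conductance $\beta=w(x)A_i(x)$, which by direct computation also equals $w(T_ix)B_i(T_ix)$. With $\nabla f$ the difference of $f$ along an edge, put
\[
\cE(f)=\sum_{\text{edges}}\beta\,|\nabla f|^2.
\]
Then $\cE(f)=-\langle Lf,f\rangle$ for $f$ of finite support.

For $1\le j\le n$, a \emph{$j$-line} is a maximal subset of $I_j\cup I_{j-1}$ on which all coordinates but $x_j$ are constant. On such a line $x_j$ approaches $0$ from both sides, and $\beta\asymp q^{-m_j}$ as it does so. Thus, if $\cE(f)<\infty$, the Cauchy-Schwarz inequality shows that $f$ has limits along the line as $x_j\downarrow0$ and as $x_j\uparrow0$.

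\begin{Def}
The space $\cQ$ consists of the $f\in\cH$ with $\cE(f)<\infty$ for which these two limits agree on every $j$-line, $1\le j\le n$.
\end{Def}

\begin{rem}
Up to symmetry, \eqref{par} is the largest possible range. Let $a,b,c\in\CC^*$ be such that $L$ has real coefficients and $w$ is finite and positive. Then $bc$, $a(b+c)$ and $a^2$ are real. The signs of the ratios $w(T_ix)/w(x)$ show that the cubic $(1+ab\xi)(1+ac\xi)(1+bc\xi)$ is positive on $X$. Its leading coefficient is therefore positive, and it has a zero in $(-\infty,-1)$. So \eqref{par} holds after a permutation of $a,b,c$ and possibly a common change of sign. The change of sign and $b\leftrightarrow c$ leave $L$ and $w$ unchanged. Up to an affine change of $L$, the exchange $a\leftrightarrow b$ amounts to conjugation by $\prod_i(-acx_i)_\infty/(-bcx_i)_\infty$.
\end{rem}

\section{Koornwinder polynomials with one large parameter}

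We first recall four known facts, and then specialize the parameters. Let $\Lambda$ be the set of partitions with at most $n$ parts. For $\gamma\in(\CC^*)^n$ put $y_i=\gamma_i+\gamma_i^{-1}$. All functions of $\gamma$ that we transform are symmetric functions of $y$. Let $R_\lambda(\gamma)$, $\lambda\in\Lambda$, be the Koornwinder polynomial with parameters $a,b,c,d;q,t$, normalized to be $1$ at $\gamma=(at^{n-1},\ldots,at,a)$. It is a symmetric polynomial in $y$ of degree $|\lambda|$, and it is rational in the parameters. We write
\[
\hat a^2=abcd/q,\qquad u_i=q^{\lambda_i}t^{n-i},\qquad s_i=\hat au_i,\qquad y_i^0=at^{n-i}+a^{-1}t^{i-n}.
\]

{\bf (K1)} \emph{The difference equation} \cite{K1}, \cite[\S2]{S2}. Let $D=\sum_{i}\sum_\pm\varphi_i(\gamma^{\pm1})(T_i^{\pm1}-1)$, acting on $\gamma$, where
\[
\varphi_i(\gamma)=\frac{\prod_{e\in\{a,b,c,d\}}(1-e\gamma_i)}{(1-\gamma_i^2)(1-q\gamma_i^2)}\prod_{l\ne i}\frac{(1-t\gamma_i\gamma_l)(1-t\gamma_i/\gamma_l)}{(1-\gamma_i\gamma_l)(1-\gamma_i/\gamma_l)}.
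\]
Then $D$ preserves the symmetric polynomials in $y$, and $DR_\lambda=\varepsilon_\lambda R_\lambda$ with $\varepsilon_\lambda=t^{n-1}\sum_i\bigl(\hat a^2(u_i-t^{n-i})+u_i^{-1}-t^{i-n}\bigr)$.

{\bf (K2)} \emph{Orthogonality} \cite{K1}, \cite{Gu}, \cite{vD}, \cite{Sa}; we use the form given in \cite[\S2]{S2}. Put
\[
\delta(\gamma)=\prod_{i<l}\frac{(\gamma_i^{\pm1}\gamma_l^{\pm1})_\infty}{(t\gamma_i^{\pm1}\gamma_l^{\pm1})_\infty},\qquad
\Delta^\circ(\gamma)=\delta(\gamma)\prod_i\frac{(\gamma_i^{\pm2})_\infty}{(a\gamma_i^{\pm1},b\gamma_i^{\pm1},c\gamma_i^{\pm1},d\gamma_i^{\pm1})_\infty}.
\]
If $|a|,|b|,|c|,|d|<1$, then $\frac1{2^nn!}\int_{\TT^n}R_\lambda R_\kappa\Delta^\circ[d\gamma]=\delta_{\lambda,\kappa}/H_\lambda$, where
\[
\begin{split}
H_\lambda=\prod_{i=1}^n&\frac{(t^i,abt^{i-1},act^{i-1},adt^{n-i})_\infty^2}{(t)_\infty^2}\,
\frac{1-\hat a^2u_i^2}{(at^{n-i})^{2\lambda_i}}\,
\frac{(qu_i,bcu_i,bdu_i,cdu_i)_\infty}{(abu_i,acu_i,\hat a^2u_i,adu_i)_\infty}\\
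&\times\prod_{i<l}\Pi(u_i/u_l)\,\Pi(\hat a^2u_iu_l).
\end{split}
\]

{\bf (K3)} \emph{The binomial formula} \cite{Ok}; see \cite{K2} for our normalization. Okounkov's interpolation polynomials are
\[
P^*_\kappa(\gamma;a)=\sum_{\sT}\psi_{\sT}\prod_{(i,k)\in\kappa}\bigl(y_{\sT(i,k)}-a\chi_{ik}-(a\chi_{ik})^{-1}\bigr),\qquad \chi_{ik}=q^{k-1}t^{n+1-i-\sT(i,k)}.
\]
The sum is over reverse tableaux of shape $\kappa$ with entries in $\{1,\ldots,n\}$, so that $t^{n-1}\le q^{1-k}\chi_{ik}\le1$. The $\psi_{\sT}>0$ are the coefficients in the tableau formula for the Macdonald polynomial $P_\kappa(\cdot;q,t)$. The principal specialization \cite[VI (6.11)]{Mac} gives
\[
\sum_\sT\psi_\sT\le t^{(1-n)|\kappa|}P_\kappa(1,t,\ldots,t^{n-1})\le C^{|\kappa|}.
\]
We have $P^*_\kappa(s;\hat a)=0$ unless $\kappa\subseteq\lambda$, and
\[
R_\lambda(\gamma)=\sum_{\kappa\in\Lambda}\frac{(a\hat a)^{|\kappa|}\prod_iq^{\kappa_i^2}t^{2(n-i)\kappa_i}}{\varrho_\kappa\,[q,ab,ac,ad]_\kappa}\,P^*_\kappa(s;\hat a)P^*_\kappa(\gamma;a),
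\]
where
\[
[\xi]_\kappa=\prod_i(\xi t^{n-i})_{\kappa_i},\qquad
\varrho_\kappa=\prod_{i<l}\frac{(qt^{l-i-1},t^{l-i+1})_{\kappa_i-\kappa_l}}{(qt^{l-i},t^{l-i})_{\kappa_i-\kappa_l}}\asymp1.
\]

{\bf (K4)} \emph{The Pieri formulas} (\cite[\S4]{vD}, valid for all parameters by \cite{Sa}). Put
\[
F_1(\xi)=\frac{(1-\hat a\xi)\prod_{e\in\{b,c,d\}}(1-ae\xi/\hat a)}{a(1-\xi^2)(1-q\xi^2)},\qquad F_2(\xi)=t^{-1/2}\frac{1-t\xi}{1-\xi}.
\]
For $\sigma\in\{0,\pm1\}^n$ with support $J$, and a set of indices $S$ disjoint from $J$, let
\[
U^\pm_{\sigma,S}=\prod_{i\in J}F_1(s_i^{\sigma_i})
\prod_{\substack{i,l\in J\\ i<l}}F_2(s_i^{\sigma_i}s_l^{\sigma_l})F_2\bigl((qs_i^{\sigma_i}s_l^{\sigma_l})^{\pm1}\bigr)
\prod_{\substack{i\in J\\ l\notin J\cup S}}F_2(s_i^{\sigma_i}s_l)F_2(s_i^{\sigma_i}/s_l),
\]
where a single sign is chosen in the exponent. With $e_k$ and $h_k$ the elementary and complete symmetric polynomials, let $E_r(\gamma)=\sum_{k=0}^r(-1)^{r-k}e_k(y)h_{r-k}(y^0_r,\ldots,y^0_n)$. Then for $1\le r\le n$,
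\begin{equation}\label{pieri}
E_rR_\lambda=\sum_{\sigma}U^+_{\sigma,\emptyset}\Bigl((-1)^{r-|J|}\sum_{\sigma'}U^-_{\sigma',J}\Bigr)R_{\lambda+\sigma}.
\end{equation}
Here $\sigma$ satisfies $|J|\le r$ and $\lambda+\sigma\in\Lambda$, and the support of $\sigma'$ has $r-|J|$ elements and is disjoint from $J$.

\medskip
Now let $a,b,c$ satisfy \eqref{par}. We take $d=d_N$, where
\[
d_N=q^{-N}d_0,\qquad d_0=-\frac{qt^{1-n}}{abcz}.
\]
Throughout, $N=2N'+1$ is odd and so large that $|d_N|\ge\max(1,a,|b|,|c|)$. Put
\[
\epsilon=-\hat a^{-2}=zt^{n-1}q^N,\qquad v_i=\epsilon/u_i=z_iq^{N-\lambda_i}.
\]
Let $I^N$ be the set of $x\in I$ whose labels are all $\le N'$. The map
\[
x\mapsto\lambda=(N-m_1,\ldots,N-m_j,m_{j+1},\ldots,m_n),\qquad x\in I_j\cap I^N,
\]
is a bijection from $I^N$ onto $\Lambda$. We identify the two sets, and write $R^N_x=R_\lambda$. By (K3) this polynomial is well defined and has real coefficients. Note that
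\begin{equation}\label{dict}
x_i=v_i=-s_i^{-1}/\hat a\quad(i\le j),\qquad x_i=-u_i=-s_i/\hat a\quad(i>j).
\end{equation}
For fixed $x$, the other one of $u_i,v_i$ tends to $0$ as $N\to\infty$.

Put $\mu(\gamma)=at^{n-1}E_1(\gamma)=at^{n-1}\sum_i(y_i-y_i^0)$. With $\be_i$ the unit vectors, the case $r=1$ of \eqref{pieri} reads
\begin{equation}\label{pieri1}
\mu R_\lambda=\sum_i\sum_\pm\alpha_i^\pm(\lambda)(R_{\lambda\pm\be_i}-R_\lambda),
\end{equation}
where $\alpha_i^\pm=at^{n-1}U^+_{\pm\be_i,\emptyset}$ vanishes if $\lambda\pm\be_i\notin\Lambda$. Explicitly,
\[
\alpha_i^+=\frac{(1+v_i)(v_i+q/bc)(1-abu_i)(1-acu_i)}{(u_i+v_i)(qu_i+v_i)}\prod_{l\ne i}\frac{v_i+tu_l}{v_i+u_l}\,\frac{u_l-tu_i}{u_l-u_i}.
\]
Finally we define
\begin{equation}\label{M}
M=\prod_{i=1}^n\frac{(t^i,abt^{i-1},act^{i-1})_\infty^2\,\theta(-abz_i,-acz_i,-bcz_i)}{(1-q)\,z_i^{1+2\tau(n-i)}\,(t)_\infty^2\,\theta(-qz_i)},
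\end{equation}
\[
w_N(x)=\prod_{i=1}^n\frac{(1-q)(u_i+v_i)}{p(-u_i)p(v_i)}\prod_{i<l}v_i^{2\tau}\,\Pi(v_l/v_i)\,\Pi(-u_l/v_i).
\]
Both are positive by \eqref{par}.

\begin{lem}\label{wN}
{\bf (i)} $H_\lambda=M\,\bigl(d_0^{2N}q^{-N(N+1)}\bigr)^n\,w_N(x)\prod_i(-bcz_iq^N)_\infty^{-2}$.

{\bf (ii)} $w_N(x)\to w(x)$ for every $x\in I$.

{\bf (iii)} Fix $k$. On $I^N\cap I(k)$ we have $w_N\asymp w$, and $\alpha_i^+\asymp q^{-2m_i}$ whenever $\lambda+\be_i\in\Lambda$.
\end{lem}
\begin{proof}
{\bf (i)} Put $\Theta(v)=\theta(-abv,-acv)/\theta(-qv,-bcv)$, so that $\Theta(qv)=qa^{-2}\Theta(v)$. We have $\hat a^2u_i=-1/v_i$ and $ad_Nu_i=-q/bcv_i$, and likewise for $bd_Nu_i$ and $cd_Nu_i$. Hence
\[
\frac{(qu_i,bcu_i,bd_Nu_i,cd_Nu_i)_\infty}{(abu_i,acu_i,\hat a^2u_i,ad_Nu_i)_\infty}=\frac{\Theta(v_i)}{p(-u_i)p(v_i)},\qquad
\frac{\Theta(v_i)}{a^{2\lambda_i}v_i}=\frac{\Theta(z_i)}{a^{2N}z_i}.
\]
Furthermore $1-\hat a^2u_i^2=(u_i+v_i)/v_i$, $t^{-2\lambda_i}=(v_i/z_iq^N)^{2\tau}$, and
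\[
(ad_Nt^{n-i})_\infty=q^{-N(N-1)/2}(bcz_i)^{-N}\frac{\theta(-bcz_i)}{(-bcz_iq^N)_\infty}.
\]
Substituting these in $H_\lambda$ gives the formula.

{\bf (ii)} Use \eqref{dict} and $v_l/v_i=u_i/u_l$. Only the pairs $j<i<l$ need comment. For these \eqref{eta} gives
\[
v_i^{2\tau}\Pi(-u_l/v_i)=u_l^{2\tau}\eta(t^{n+1-i-l}/z)\Pi(-v_i/u_l),
\]
and $v_i/u_l\to0$.

{\bf (iii)} We have $u_i+v_i\asymp q^{m_i}$. For $i<l$ we have $v_l\le tv_i$ and $u_i\le tu_l$, so $\max(v_i,u_l)\asymp q^{\min(m_i,m_l)}$. Now argue as in Lemma \ref{size}.
\end{proof}

\section{Joint eigenfunctions}

In this section we pass to the limit in (K3) and (K4). Fix $x\in I_j$. For large $N$ the partitions $\lambda+\sigma$ in \eqref{pieri} correspond to the points $x'\in I_j$ obtained by changing at most $r$ labels of $x$ by $\pm1$. So \eqref{pieri} takes the form $E_rR^N_x=\sum_{x'}\ell^N_r(x,x')R^N_{x'}$.

\begin{lem}\label{Lr}
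The coefficients $\ell_r^N(x,x')$ are finite, and have limits $\ell_r(x,x')$ as $N\to\infty$. The limit is nonzero if $x'\in I_j$ arises from $x$ by dividing by $q$ either the $r$ largest positive coordinates or the $r$ smallest negative ones.
\end{lem}
\begin{proof}
Since $s_is_l<0$ for all $i,l$, the only denominators which can vanish are those of $F_2((qs_l/s_i)^{\pm1})$ with $i<l$, signs $-1$ at $i$ and $+1$ at $l$, and $\lambda_i=\lambda_l$. This cannot happen in $U^+_{\sigma,\emptyset}$, as $\lambda+\sigma\in\Lambda$. Suppose it happens in $U^-_{\sigma',J}$. Since $i,l\notin J$ and $\lambda+\sigma\in\Lambda$, no index between $i$ and $l$ lies in $J$. There is a $k$ with $i\le k<l$ and $\sigma'_k<\sigma'_{k+1}$. Then $U^-_{\sigma',J}$ contains the factor $F_2(s_{k+1}/s_k)=F_2(1/t)=0$. Such terms vanish identically in the parameters, and we omit them. Thus \eqref{pieri} holds at our parameters by continuity.

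By \eqref{dict}, each $s_i^{\pm1}$ is $-\hat ax_i$ or $-1/\hat ax_i$. We have
\[
F_1(-\hat ax_i)\to A(x_i)/a,\qquad F_1(-1/\hat ax_i)\to B(x_i)/a.
\]
Each argument of $F_2$ tends to $0$, tends to $\infty$, or does not depend on $N$. So the limits exist. For the special points $x'$ we have $|J|=r$, and the limit is a nonzero multiple of $\prod_{i\in J}B(x_i)\prod_{i\in J,\,l\notin J}F_2(x_l/x_i)$. This is nonzero because $x_i\ge-q$ and $x_l/x_i<1$.
\end{proof}

We define $(L_rf)(x)=\sum_{x'}\ell_r(x,x')f(x')$. The limits just computed show that
\begin{equation}\label{alphalim}
(\alpha_i^+,\alpha_i^-)\to(B_i,A_i)\quad(i\le j),\qquad(\alpha_i^+,\alpha_i^-)\to(A_i,B_i)\quad(i>j).
\end{equation}
In particular $L=at^{n-1}L_1$. For $\kappa\in\Lambda$ put
\[
C_\kappa=\frac{(abc)^{|\kappa|}\prod_iq^{\kappa_i(\kappa_i-1)/2}t^{(n-i)\kappa_i}}{\varrho_\kappa\,[q,ab,ac]_\kappa},
\]
\[
Q_\kappa(x;\epsilon)=\sum_\sT\psi_\sT\prod_{(i,k)\in\kappa}\Bigl(x_{\sT(i,k)}+\chi_{ik}-\frac{\epsilon}{x_{\sT(i,k)}}-\frac{\epsilon}{\chi_{ik}}\Bigr).
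\]

\begin{prop}\label{phi}
For each $x\in I$ the limit $\phi_\gamma(x)=\lim_{N\to\infty}R^N_x(\gamma)$ exists, locally uniformly in $y\in\CC^n$. It is an entire symmetric function of $y$, real for real $y$. There is an $m_*$ such that
\begin{equation}\label{series}
\phi_\gamma(x)=\sum_{\kappa\in\Lambda}C_\kappa\,Q_\kappa(x;0)\,P^*_\kappa(\gamma;a)
\end{equation}
if all labels of $x$ are $\ge m_*$. Furthermore, $\phi_\gamma$ is the only function on $I$ which satisfies \eqref{series} at these points and
\[
L_r\phi_\gamma=E_r(\gamma)\phi_\gamma\qquad(1\le r\le n).
\]
\end{prop}
\begin{proof}
By \eqref{dict} we have $P^*_\kappa(s;\hat a)=(-\hat a)^{|\kappa|}Q_\kappa(x;\epsilon)$. Since $ad_N=-q/bc\epsilon$, (K3) becomes
\[
R^N_x(\gamma)=\sum_{\kappa}\frac{C_\kappa\,Q_\kappa(x;\epsilon)\,P^*_\kappa(\gamma;a)}{\prod_{(i,k)\in\kappa}(1+bc\,\epsilon\,q^{-k}t^{i-n})}.
\]
Each term tends to the corresponding term of \eqref{series}. The denominators are $\ge1$, and only $\kappa\subseteq\lambda$ contribute.

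In the following estimates $C$ depends only on the parameters. Let $y$ lie in a compact set. The factor of $P_\kappa^*(\gamma;a)$ belonging to the box $(i,k)$ is at most $Cq^{1-k}(1+C'q^k)$ in modulus, where $C'$ depends on the compact set. Hence $|C_\kappa P^*_\kappa(\gamma;a)|=O(C^{|\kappa|})$. Next let $x\in I^N$ have all labels $\ge m_*$, and let $\kappa\subseteq\lambda$. Then $|x_l|$, $\epsilon/|x_l|$ and $\epsilon/\chi_{ik}$ are at most $Cq^{m_*}$; for the last one use $N-\lambda_1\ge m_*$. Also $\chi_{ik}\le q^{m_*}$ for all but at most $nm_*$ boxes. So the term with index $\kappa$ is $O\bigl((Cq^{m_*})^{|\kappa|}\bigr)$, uniformly in $N$. Choose $m_*\geq1$ with $Cq^{m_*}<1$. Dominated convergence gives \eqref{series}.

Call $x$ \emph{good} if $R^N_x$ converges locally uniformly. Fix $j$, and let $G$ be one of the sets $\{1,\ldots,j\}$ and $\{j+1,\ldots,n\}$, assumed nonempty. For $x\in I_j$ let $k=\min_{i\in G}m_i$, let $r$ be the number of $i\in G$ with $m_i=k$, and put $\rho_G(x)=nk-r$. Let $x'$ be obtained by raising these $r$ labels by one. Consider the Pieri formula of order $r$ at $x'$. By Lemma \ref{Lr} it contains $R^N_x$ with a coefficient whose limit is nonzero.

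Let $x''\neq x$ be any other point in this formula, possibly $x'$ itself. Its labels in $G$ are $\ge k$. If $r$ of them were equal to $k$, then the ordering of the labels would force $x''=x$. Hence $\rho_G(x'')>\rho_G(x)$. The labels outside $G$ drop by at most one in passing from $x$ to $x''$. If all these $x''$ are good, then so is $x$.

Take first $G=\{j+1,\ldots,n\}$. Here $\rho_G\ge-n$, and $\rho_G\ge nm_*-n$ implies $k\ge m_*$. At most $nm_*$ reductions therefore show that $x$ is good if $m_1,\ldots,m_j\ge(n+1)m_*$. Now take $G=\{1,\ldots,j\}$. Downward induction on $\rho_G$ shows that every $x\in I_j$ is good. The eigenvalue equations are the limits of \eqref{pieri}, and the same two inductions prove uniqueness.
\end{proof}

For $n=1$ the series \eqref{series} is ${}_3\phi_2(a\gamma,a/\gamma,-1/x;ab,ac;q,-bcx)$, so $\phi_\gamma$ is the big $q$-Jacobi function of \cite{KS}.

\section{The Plancherel measure}

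We first describe the orthogonality measure of the $R_\lambda$ when parameters lie outside the unit disc. Call $(a,b,c,d,t)$ \emph{generic} if there is no nontrivial multiplicative relation between $a,b,c,d,t,q$. An \emph{$e$-string} is a possibly empty sequence
\[
(eq^{k_1},etq^{k_2},\ldots,et^{l-1}q^{k_l}),\qquad 0\le k_1\le\dots\le k_l,
\]
with integers $k_i$, all of whose entries have modulus $>1$. Let $\Omega^\circ$ be the finite set of quadruples $\omega$ consisting of an $a$-, a $b$-, a $c$- and a $d$-string, of total length $r=r(\omega)\le n$. Write the entries in order as $(\omega_1,\ldots,\omega_r)$. For generic parameters and $\zeta\in\TT^{n-r}$ put
\begin{equation}\label{res}
\Delta^\circ_\omega(\zeta)=\Res_{\gamma_r=\omega_r}\cdots\Res_{\gamma_1=\omega_1}\frac{\Delta^\circ(\gamma_1,\ldots,\gamma_r,\zeta)}{\gamma_1\cdots\gamma_r}.
\end{equation}
Each pole is simple, and comes from a factor $1-\omega_i/\gamma_i$ of $(e/\gamma_i)_\infty$ or of $(t\omega_{i-1}/\gamma_i)_\infty$. So $\Delta^\circ_\omega(\zeta)$ is $\Delta^\circ(\omega,\zeta)$ with the $r$ vanishing factors deleted from the denominator. In particular the order of the strings is immaterial. Telescoping along each string gives
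\begin{equation}\label{factor}
\begin{gathered}
\Delta^\circ_\omega(\zeta)=\mathsf m_\omega\,\delta(\zeta)\prod_{k=1}^{n-r}\Gamma_\omega(\zeta_k)\Gamma_\omega(\zeta_k^{-1}),\\
\Gamma_\omega(\xi)=\frac{(\xi^2)_\infty}{\prod_e(e^*\xi)_\infty}\prod_{i=1}^r\frac{(\xi/\omega_i)_\infty}{(t\xi/\omega_i)_\infty}\prod_{\vartheta}\frac1{1-\vartheta\xi}.
\end{gathered}
\end{equation}
Here $\mathsf m_\omega$ does not depend on $\zeta$. We have $e^*=et^lq^{k_l}$, where $l$ is the length of the $e$-string and $k_0=0$. The number $\vartheta$ runs through the $et^{i-1}q^k$ with $1\le i\le l$ and $k_{i-1}\le k<k_i$, so $|\vartheta|>1/q$. Define a measure $\nu^\circ$ by
\begin{equation}\label{nuo}
\int f\,d\nu^\circ=\sum_{\omega\in\Omega^\circ}\frac1{2^{n-r}(n-r)!}\int_{\TT^{n-r}}f(\omega,\zeta)\,\Delta^\circ_\omega(\zeta)\,[d\zeta].
\end{equation}

\begin{lem}\label{wall}
For generic complex $a,b,c,d$ and $t\in(0,1)$, off the walls $|e|t^iq^k=1$ $(e\in\{a,b,c,d\}$, $0\le i<n$, $k\in\ZZ_+)$, we have $\int R_\lambda R_\kappa\,d\nu^\circ=\delta_{\lambda,\kappa}/H_\lambda$.
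\end{lem}
\begin{proof}
Fix $t$ with $\tau$ irrational, and take $f=R_\lambda R_\kappa$. The walls cut $(\CC^*)^4$ into chambers. In each of them $\Omega^\circ$ is constant, and \eqref{nuo} is meromorphic by \eqref{factor}. In the chamber $|a|,|b|,|c|,|d|<1$ the claim is (K2). It suffices to show that \eqref{nuo} continues analytically through a generic point of a wall $|\xi|=1$, $\xi=et^iq^k$, which lies on no other wall. At such a point $\xi\ne\pm1$.

Start on the side $|\xi|<1$. By \eqref{factor}, the integrand for $\omega$ has poles close to the torus only if $r<n$ and the $e$-string of $\omega$ has length $i$ and $k_i\le k$. These poles are simple, at $\zeta_l=\xi^{\pm1}$. To continue the integral, indent $\TT$ slightly so that $\xi$ stays inside and $\xi^{-1}$ stays outside. The factor $\delta$ is analytic near the torus. Once $|\xi|>1$, move the contours back to $\TT$. Double residues vanish, since $\delta(\zeta)=0$ when $\zeta_l=\zeta_{l'}^{\pm1}$ with $l\ne l'$. By symmetry the $2(n-r)$ single residues contribute equally. Their sum is the term of \eqref{nuo} for the element obtained by appending $\xi$ to the $e$-string of $\omega$. These are exactly the elements which $\Omega^\circ$ acquires at the wall.
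\end{proof}

\begin{lem}\label{positive}
Fix $N$, assume \eqref{par} and take $d=d_N$. Then each $\mathsf m_\omega$, $\omega\in\Omega^\circ$, extends continuously to these parameters and is $\ge0$. The resulting measure $\nu^\circ$ is positive, has bounded densities, and satisfies $\int R_\lambda R_\kappa\,d\nu^\circ=\delta_{\lambda,\kappa}/H_\lambda$.
\end{lem}
\begin{proof}
Vary $(a,b,c,d,t)$ near the given point, keeping $a,d,t$ real, and keeping $b,c$ real if they are real and conjugate otherwise. Condition \eqref{par} persists, and generic points are dense and lie on no wall. All strings are real. Thus $\nu^\circ$ lives on a compact set of real $y$, and $\delta(\zeta)\prod_k\Gamma_\omega(\zeta_k^{\pm1})\ge0$.

At generic points, Lemma \ref{wall} and $H_\lambda>0$ show that $\int|P|^2d\nu^\circ\ge0$ for all symmetric polynomials $P$. By the Weierstrass theorem $\nu^\circ$ is positive. Its pieces for different $\omega$ have disjoint supports, so $\mathsf m_\omega\ge0$. The total mass $1/H_0$ is locally bounded. The integral of $\delta(\zeta)\prod_k\Gamma_\omega(\zeta_k^{\pm1})$ is locally bounded away from zero. So $\mathsf m_\omega$ is locally bounded on the generic points.

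Now $\mathsf m_\omega$ is a quotient of products of factors $1-(\text{monomial})$. Only finitely many of these vanish at the given point, and none of those involves a non-real parameter. In logarithmic coordinates, $\mathsf m_\omega$ is thus a nonvanishing analytic function times a quotient of products of real linear forms. Boundedness forces the forms in the denominator to cancel. So $\mathsf m_\omega$ is continuous.

Approach the given point through generic points at which $t$ and the moduli of $a,b,c,d$ are slightly smaller. Then $\Omega^\circ$ is the same as at the given point. It remains to bound $\Gamma_\omega$ uniformly on $\TT$ when $r<n$, for then dominated convergence applies. A factor $1-e^*q^k\xi$ of its denominator can only become small if $e^*q^k$ is real and close to $\pm1$. One such factor for each sign is compensated by the factor $1-\xi^2$ of the numerator. Two factors with the same sign would give
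\[
ee't^iq^k=1,\qquad 0\le i<n,\quad k\in\ZZ_+,
\]
at the given point, for two different members $e,e'$ of $(a,b,c,d_N)$. This is impossible for $bc<1$ and for $ad_N<0$. For $ab$ or $ac$ it would make $-t^iq^k\in X$ a zero of the quadratic in \eqref{par}. For $bd_N$ or $cd_N$ it would make $zt^{n-1-i}q^{N-k-1}\in X$ a zero.
\end{proof}

We come to the Plancherel measure. Put
\[
\Delta(\gamma)=\delta(\gamma)\prod_{i=1}^n\frac{(\gamma_i^{\pm2})_\infty}{(a\gamma_i^{\pm1},b\gamma_i^{\pm1},c\gamma_i^{\pm1})_\infty\,\theta(d_0\gamma_i^{\pm1})}.
\]
Define $\Omega$ like $\Omega^\circ$ with $d=d_0$, except that the exponents $k_1\le k_2\le\cdots$ of the $d_0$-string may now be arbitrary integers. Define $\Delta_\omega$ by \eqref{res} with $\Delta$ in place of $\Delta^\circ$, and by continuity for non-generic parameters. Explicitly, for generic parameters $\Delta_\omega(\zeta)$ is $\Delta(\omega,\zeta)$ with the $r$ vanishing factors deleted from the denominator, and with an extra minus sign if the $d_0$-string has $k_1<0$.

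\begin{Def}\label{nu}
With $M$ as in \eqref{M}, the measure $\nu$ is given by
\[
\int f\,d\nu=M\sum_{\omega\in\Omega}\frac1{2^{n-r}(n-r)!}\int_{\TT^{n-r}}f(\omega,\zeta)\,\Delta_\omega(\zeta)\,[d\zeta].
\]
We write $\Sigma$ for the set of all points $(\omega,\zeta)$, and $L^2(\nu)$ for the space of square integrable symmetric functions of $y$.
\end{Def}

On $\Sigma$ the $y_i$ are real and bounded above. So $|\mu|\to\infty$ as $\gamma\to\infty$ in $\Sigma$. Put
\[
G_N(\gamma)=\prod_{i=1}^n\frac{(q\gamma_i^{\pm1}/d_N)_\infty}{(-bcz_iq^N)_\infty^2}.
\]

\begin{prop}\label{GN}
The measure $\nu$ is well defined, positive and finite. On $\Sigma$ we have $0\le G_N\le C$ and $G_N\to1$, and the set where $G_N>0$ is bounded. The $R^N_x$ $(x\in I^N)$ form an orthogonal basis of $L^2(G_N\nu)$, with squared norms $1/w_N(x)$.
\end{prop}
\begin{proof}
For $d=d_N$, quasi-periodicity of $\theta$ and Lemma \ref{wN}{\bf (i)} give
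\[
H_\lambda\,\Delta^\circ=M\,w_N(x)\,G_N\,\Delta.
\]
The $d_N$-strings are the $d_0$-strings with $k_1\ge-N$, so $\Omega^\circ\subset\Omega$. If $\omega\in\Omega^\circ$, then $1\le|\gamma_i|\le|d_N|$ at $\gamma=(\omega,\zeta)$, whence $0<G_N(\gamma)\le(-q)_\infty^{2n}$. If $\omega\notin\Omega^\circ$, then $G_N(\omega,\zeta)$ contains the factor $(q^{1+k_1+N})_\infty=0$. Every $\omega\in\Omega$ lies in $\Omega^\circ$ for large $N$, and $G_N$ is holomorphic. So Lemma \ref{positive} shows that $\nu$ is well defined and positive, and that $H_\lambda\nu^\circ=w_N(x)G_N\nu$. This gives the orthogonality relations.

In particular $\int G_N\,d\nu=1/w_N(x^0)$, where $x^0\in I_0$ has all labels $0$. By Fatou's lemma $\nu$ is finite. The $R_\lambda$ are linearly independent and of degree at most $|\lambda|$, so they span the symmetric polynomials. These are dense in $L^2(G_N\nu)$, since the support is bounded.
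\end{proof}

\section{Estimates at the origin and at infinity}

The two lemmas of this section show that no mass is lost in the limit. Let $\|\cdot\|_N$ be the norm of $\ell^2(I^N,w_N)$. Give each edge $\{\lambda,\lambda+\be_i\}$ of $\Lambda$ the conductance
\[
\beta_N=w_N(\lambda)\alpha_i^+(\lambda)=w_N(\lambda+\be_i)\alpha_i^-(\lambda+\be_i)>0.
\]
The two expressions agree because multiplication by $\mu$ is symmetric. Put $\cE_N(f)=\sum\beta_N|\nabla f|^2$.

The edges of $\Lambda$ are of two kinds. \emph{Inner} edges are the edges of $I$ contained in $I^N$. For these $\beta_N\to\beta$, by \eqref{alphalim} and Lemma \ref{wN}. \emph{Crossing} edges join the two points of a $j$-line with $m_j=N'$. For edges of either kind in $I(k)$, Lemma \ref{wN} gives
\begin{equation}\label{beta}
\beta_N\asymp w(x)\,q^{-2m_i},
\end{equation}
where $x$ is either end point and $i$ is the direction of the edge.

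For $g\in L^2(\nu)$ put $g^N(x)=\int g\,R^N_x\,G_N\,d\nu$. By Proposition \ref{GN}, $g\mapsto g^N$ induces a unitary map from $L^2(G_N\nu)$ onto $\ell^2(I^N,w_N)$. Thus
\begin{equation}\label{parsN}
\|g^N\|_N^2=\int|g|^2G_N\,d\nu,\qquad \cE_N(g^N)=-\int\mu\,|g|^2G_N\,d\nu.
\end{equation}
The second formula follows from \eqref{pieri1} when $g^N$ has finite support. It extends to all $g$ because $\mu$ is bounded where $G_N>0$. In particular $\mu\le0$ almost everywhere with respect to $\nu$.

\begin{lem}\label{hardy}
Fix $k$. There is a constant $C_k$ such that for all $N$, all $K\ge1$ and all functions $f$ on $I^N$,
\[
\sum_{\substack{x\in I^N\cap I(k)\\ \max_im_i\ge nK}}|f(x)|^2w_N(x)\le C_k\,q^K\bigl(\|f\|_N^2+\cE_N(f)\bigr).
\]
\end{lem}
\begin{proof}
Let $Y_i$ be the set of $x\in I^N\cap I(k)$ with $m_i\ge K$ and $T_i^{-K}x\in I$. If some label of $x$ is $\ge nK$, then one of the two sequences
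\[
0\le\max(m_1,0)\le\dots\le\max(m_j,0),\qquad 0\le m_n\le\dots\le m_{j+1}
\]
has a jump of size at least $K$. So $x$ lies in some $Y_i$.

For $x\in Y_i$ the points $x^{(l)}=T_i^{-l}x$, $0\le l\le K$, lie in $I^N\cap I(k)$. Lemmas \ref{size} and \ref{wN} give $w_N(x)\le Cq^lw_N(x^{(l)})$. By \eqref{beta}, the conductance $\beta_N^{(l)}$ of the edge $\{x^{(l)},x^{(l-1)}\}$ then satisfies $w_N(x)\le Cq^{2K-l}\beta_N^{(l)}$. Therefore
\[
\begin{split}
w_N(x)^{1/2}|f(x)|\le{}& Cq^{K/2}w_N(x^{(K)})^{1/2}|f(x^{(K)})|\\
&+C\sum_{l=1}^Kq^{K-l/2}\bigl(\beta_N^{(l)}\bigr)^{1/2}|f(x^{(l)})-f(x^{(l-1)})|.
\end{split}
\]
Each map $x\mapsto x^{(l)}$ is injective, and $\sum_lq^{K-l/2}\le Cq^{K/2}$. Take $\ell^2$-norms over $Y_i$ and apply the triangle inequality.
\end{proof}

\begin{lem}\label{infinity}
Let $g=P(y)\exp(-\sum_iy_i^2)$ with $P$ a symmetric polynomial. There is a constant $C$ such that for all $N$ and $k$,
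\[
\sum_{x\in I^N\setminus I(k)}|g^N(x)|^2w_N(x)\le Cq^{2k}.
\]
\end{lem}
\begin{proof}
Let $D_N$ be the operator of (K1) with $d=d_N$. Since $D$ is affine in $d$, there is a fixed polynomial $Z(\gamma)$ such that the coefficients of $Zq^ND_N$ are polynomials of bounded degree with bounded coefficients.

We use Malgrange's inequality, cf. \cite[Lemma 8.3]{Ru}. If $h$ is holomorphic near the closed polydisc of radius $\frac12$ around $\gamma$, then $|h(\gamma)|\le C_Z\sup|Zh|$, with the supremum taken over this polydisc. To see this, restrict to a line $\gamma+\xi\gamma'/2$, where $\gamma'\in\TT^n$ is not a zero of the top degree part of $Z$. Replace each linear factor $\xi-\xi_0$ of $Z$ by $1-\bar\xi_0\xi$, and apply the maximum principle on $|\xi|\le1$.

Let $g_l$ be the symmetric polynomial obtained from $g$ by truncating the exponential series after $l$ terms. Then $g_l\to g$ locally uniformly. The function $h=q^ND_Ng_l$ is a Laurent polynomial. Apply the inequality to it at the points of the bounded set $\Sigma_N=\{\gamma\in\Sigma\mid G_N(\gamma)>0\}$. The coordinates of points of $\Sigma$ lie in $\TT\cup\RR$ and have modulus $\ge1$. So the imaginary parts of the $y_i$ are uniformly bounded on all the polydiscs and on their shifts by $T_i^{\pm1}$. On these sets $g$ decays faster than any power. Hence
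\[
\limsup_{l\to\infty}\ \sup_{\Sigma_N}|q^ND_Ng_l|\le C,
\]
with $C$ independent of $N$.

By (K1) and orthogonality, $(D_Ng_l)^N(x)=\varepsilon_\lambda\,g_l^N(x)$. Now \eqref{parsN} and Fatou's lemma give
\[
\sum_{x\in I^N}(q^N\varepsilon_\lambda)^2|g^N(x)|^2w_N(x)\le C.
\]
Finally,
\[
zq^N\varepsilon_\lambda=\sum_i\bigl((v_i-z_iq^N)+(t^{n-i}-u_i)\bigr)\ge v_1-zq^N.
\]
For $x\notin I(k)$ the right hand side is at least $z(1-q)q^{-k-1}$.
\end{proof}

\section{The Plancherel theorem and the dual orthogonality relations}

We now prove the main theorem. Put
\[
\Psi^N_x=\bigl(w_N(x)G_N\bigr)^{1/2}R^N_x,\qquad \Psi_x(\gamma)=w(x)^{1/2}\phi_\gamma(x).
\]

\begin{lem}\label{strong}
For each $x\in I$ we have $\Psi^N_x\to\Psi_x$ in $L^2(\nu)$. Consequently the $\Psi_x$ are orthonormal, and $g^N(x)\to\int g(\gamma)\phi_\gamma(x)\,d\nu(\gamma)$ for every $g\in L^2(\nu)$.
\end{lem}
\begin{proof}
By Propositions \ref{phi} and \ref{GN}, the convergence holds pointwise and boundedly on bounded subsets of $\Sigma$. The $\Psi_x^N$ are orthonormal. By \eqref{pieri1}, $\mu\Psi^N_x$ is a combination of at most $2n+1$ of them, with convergent coefficients. So $\int\mu^2|\Psi^N_x|^2d\nu$ is bounded. Since $|\mu|\to\infty$ on $\Sigma$, the tails of the $\Psi_x^N$ are uniformly small. This proves convergence in $L^2(\nu)$. For the last statement, note that $w_N(x)^{1/2}g^N(x)=\langle G_N^{1/2}g,\Psi^N_x\rangle$ and that $G_N^{1/2}g\to g$ in $L^2(\nu)$.
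\end{proof}

For $f$ on $I$ of finite support and $g\in L^2(\nu)$, we define the \emph{multivariable big $q$-Jacobi function transform} $\cF$ and the map $\cG$ by
\[
(\cF f)(\gamma)=\sum_{x\in I}f(x)\phi_\gamma(x)w(x),\qquad(\cG g)(x)=\int g(\gamma)\phi_\gamma(x)\,d\nu(\gamma).
\]

\begin{thm}[The multivariable big $q$-Jacobi function transform]\label{main}
Let $n\ge1$, $0<t<1$ and $z>0$, and let $a,b,c$ satisfy \eqref{par}.

{\bf (i)} The map $\cF$ extends to a unitary operator from $\cH$ onto $L^2(\nu)$, with inverse $\cG$. For $f$ of finite support and $1\le r\le n$ we have $\cF L_rf=E_r\,\cF f$.

{\bf (ii)} A function $f\in\cH$ lies in $\cQ$ if and only if $\int|\mu|\,|\cF f|^2d\nu<\infty$. In that case
\[
\cE(f)=-\int\mu\,|\cF f|^2\,d\nu.
\]
Thus $\cE$ is closed on $\cQ$, and $\cF$ transforms the associated self-adjoint extension of $L$ into multiplication by $\mu$.
\end{thm}
\begin{proof}
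{\bf (i)} We have $\cF f=\sum_xf(x)w(x)^{1/2}\Psi_x$. By Lemma \ref{strong}, $\cF$ is an isometry with adjoint $\cG$. It remains to show that the $\Psi_x$ are complete.

Let $g$ be as in Lemma \ref{infinity}. By \eqref{parsN}, $\|g^N\|_N^2\to\|g\|^2$ and $\cE_N(g^N)$ is bounded. Given $k$ and $K$, let $I'$ be the finite set of points whose labels all satisfy $-k\le m_i<nK$. For large $N$, Lemmas \ref{hardy} and \ref{infinity} give
\[
\|g^N\|_N^2\le\sum_{x\in I'}|g^N(x)|^2w_N(x)+C_kq^K+Cq^{2k}.
\]
Let $N\to\infty$, then $K\to\infty$, and then $k\to\infty$. By Lemma \ref{strong} we obtain
\[
\|g\|^2\le\sum_{x\in I}|\langle g,\Psi_x\rangle|^2.
\]
So $g$ lies in the closed span of the $\Psi_x$. These functions $g$ are dense in $L^2(\nu)$. Indeed, let $h$ be orthogonal to all of them, and regard $h\exp(-\sum y_i^2)\,\nu$ as a symmetric measure on $\RR^n$. Its moments vanish and its Fourier transform is entire, so $h=0$. Hence $\cF$ is unitary.

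By Proposition \ref{phi}, $\int E_r\,\phi_\gamma(x)\phi_\gamma(x')\,d\nu=\ell_r(x,x')/w(x')$. So $L_r$ is symmetric on functions of finite support, and $\cF L_rf=E_r\cF f$ follows.

{\bf (ii)} Put $\cE'(f)=-\int\mu|\cF f|^2d\nu\in[0,\infty]$. We prove two inequalities.

{\it Step 1: If $\cE'(f)<\infty$, then $f\in\cQ$ and $\cE(f)\le\cE'(f)$.} Let $g=\cF f$. Then $g^N\to f$ pointwise, and $\cE_N(g^N)\to\cE'(f)$ by \eqref{parsN}. Fatou's lemma on the inner edges gives $\cE(f)\le\cE'(f)$.

Fix a $j$-line. For large $K$ let $x^\pm$ be its two points with $m_j=K$. In $\Lambda$ they are joined by the path $K\le\lambda_j\le N-K$, along which $\beta_N\asymp q^{-m_j}$ by \eqref{beta}. Hence
\[
|g^N(x^+)-g^N(x^-)|^2\le Cq^K\cE_N(g^N).
\]
Letting $N\to\infty$ and then $K\to\infty$, we find $f\in\cQ$.

{\it Step 2: If $f\in\cQ$, then $\cE'(f)\le\cE(f)$.} Suppose first that $f$ is supported in some $I(k)$, and let $f_N=f|_{I^N}$. We claim that $\cE_N(f_N)\to\cE(f)$. By \eqref{beta} and dominated convergence, the contribution of the inner edges tends to $\cE(f)$.

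Consider a crossing edge in $I(k)$, with conductance $\beta_N$, and the $j$-line containing it. The other labels on this line are $\le N'$. By Lemma \ref{size} and \eqref{beta}, for $m\ge N'$ the two edges of the line from $m_j=m$ to $m_j=m+1$ have $\beta\asymp q^{N'-m}\beta_N$, uniformly in the line. The two limits of $f$ along the line agree. So, by the Cauchy-Schwarz inequality, the contribution of the crossing edge is at most a constant times the sum of $\beta|\nabla f|^2$ over these edges. Each edge of $I$ lies on at most one line. Hence the crossing edges together contribute at most a constant times the part of $\cE(f)$ coming from edges not contained in $I^N$. This tends to $0$, which proves the claim.

Put $g_N=\sum_{x\in I^N}f(x)w_N(x)^{1/2}\Psi^N_x$. These functions are bounded in $L^2(\nu)$, because $w_N\asymp w$ on $I^N\cap I(k)$. By Lemma \ref{strong}, $\langle g_N,\Psi_x\rangle\to f(x)w(x)^{1/2}$. So $g_N\to\cF f$ weakly, by {\bf (i)}. Since $-\int\mu|g_N|^2d\nu=\cE_N(f_N)$ by \eqref{parsN}, weak lower semicontinuity gives $\cE'(f)\le\cE(f)$.

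For general $f\in\cQ$, let $\pi_k=1$ on $I(k)$, let $\pi_k=0$ outside $I(2k)$, and let $\pi_k=2+m_1/k$ in between. Then $|\nabla\pi_k|\le1/k$, and $\nabla\pi_k$ vanishes except on edges $\{x,T_1x\}$ with $x_1\ge z$. There $A_1$ is bounded, so
\[
\cE(\pi_kf)^{1/2}\le\cE(f)^{1/2}+C\|f\|/k.
\]
Moreover $\pi_kf\in\cQ$, and $\pi_kf\to f$ in $\cH$. Therefore $\cE'(f)\le\liminf_k\cE'(\pi_kf)\le\cE(f)$.
\end{proof}

\begin{rem}
For $n=1$, the constant $M$ and the measure $\nu$ are those of \cite[\S\S8--9]{KS}. So \cite[Theorem 9.1]{KS} is the special case $n=1$, $a,b,c>0$, $ab,ac,bc<1$ of Theorem \ref{main}{\bf (i)}.
\end{rem}

\begin{cor}
The operators $L_1,\ldots,L_n$ have commuting self-adjoint extensions $\cG E_r\cF$, whose joint spectrum is simple. The functions $\phi_\gamma$, with $\gamma$ running through the atoms of $\nu$, form an orthogonal basis of the discrete part of $\cH$, and $\|\phi_\gamma\|^2=1/\nu(\{\gamma\})$.
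\end{cor}
\begin{proof}
The $E_r$ generate the symmetric polynomials in $y$. Furthermore, $\cG$ maps the indicator function of an atom $\gamma$ to $\nu(\{\gamma\})\phi_\gamma$.
\end{proof}

We end with the dual orthogonality relations, which extend \cite[Theorem 9.2]{KS}. For $\lambda\in\Lambda$ let $x^\lambda\in I_0$ be the point with labels $\lambda$, and put
\[
p_\lambda(\gamma)=\phi_\gamma(x^\lambda)=\lim_{d\to\infty}R_\lambda(\gamma)=\sum_{\kappa\subseteq\lambda}C_\kappa\,Q_\kappa(x^\lambda;0)\,P^*_\kappa(\gamma;a).
\]
These are the multivariable continuous dual $q^{-1}$-Hahn polynomials. They do not depend on $z$.

\begin{thm}
Under the assumptions of Theorem \ref{main}, the functions $\gamma\mapsto\phi_\gamma(x)$, $x\in I$, form an orthogonal basis of $L^2(\nu)$, with squared norms $1/w(x)$. The probability measure $w(x^0)\,\nu$ is an orthogonality measure for the $p_\lambda$, and its moments do not depend on $z$. The polynomials are not dense in $L^2(\nu)$: the functions with $x\in I_1\cup\dots\cup I_n$ form an orthogonal basis of their complement.
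\end{thm}
\begin{proof}
The first statement restates Theorem \ref{main}{\bf (i)}. The $p_\lambda$ are linearly independent and of degree at most $|\lambda|$, so they span the symmetric polynomials. Since $p_0=1$, we have $w(x^0)\int p_\lambda\,d\nu=\delta_{\lambda,0}$, and this determines the moments.
\end{proof}

\end{document}
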